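\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\divis}{\mathrm{div}}
\newcommand{\PD}{\mathrm{PD}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareFontFamily{U}{wncy}{}
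\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[Tate-Shafarevich schemes in the Frobenius tower]
{Connectedness of Tate-Shafarevich schemes in the Frobenius tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G10; Secondary: 11R58, 14F30}
\keywords{Abelian varieties; Tate-Shafarevich groups; $F$-isocrystals}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety over the function field of a curve in characteristic $p$.
Under a ramification condition satisfied by all non-isotrivial elliptic curves,
we prove that every $p$-primary Tate-Shafarevich class enters the identity component
of the Tate-Shafarevich scheme after a purely inseparable base change.
This is an analogue of Kodaira's theorem on deformations of elliptic surfaces.
We determine how the intersection of the connected and divisible parts grows
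under such base changes, which answers a question of Suzuki.
Over a finite base field, for a class of $A$ containing all those of positive $p$-rank
with endomorphism ring $\Z$, we show that only finitely many Tate-Shafarevich classes
have a purely inseparable point.
The proofs combine Suzuki's duality with the minimal slope theorem
for overconvergent $F$-isocrystals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $k$ be an algebraically closed field of characteristic $p > 0$,
let $K$ be the function field of a proper smooth connected curve $X$ over $k$,
and let $A$ be an abelian variety over $K$ with N\'eron model $\A$.
Suzuki \cite{Suz20} showed that the Tate-Shafarevich group $\Sha(A/K)$
is the group of $k$-points of a perfect group scheme $\HH^{1}(X, \A)$,
the \emph{Tate-Shafarevich scheme}.
Its identity component is unipotent and accounts for the torsors that move in families.
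Its maximal divisible subgroup is \'etale and accounts for the transcendental classes.
The latter is the defect in Suzuki's duality theorem, and it is the subject of the Tate conjecture.
The intersection
\[
	M(A) = \HH^{1}(X, \A)_{0} \cap \HH^{1}(X, \A)_{\divis}
\]
is a finite $p$-group.
In \cite[Rmk.\ 3.4.2]{Suz20}, Suzuki asks whether it is always zero,
and suggests that the Tate conjecture might force it to be.

Over the complex numbers, the two kinds of classes are not separate at all.
By Kodaira \cite[\S 11]{Kod63}, an elliptic surface with a singular fiber and no multiple fibers
is an analytic deformation of its Jacobian.
Nothing like this holds for $\HH^{1}(X, \A)$ itself,
whose identity component is zero for an ordinary elliptic K3 surface.
We show that it does hold for $p$-primary classes
once purely inseparable extensions of $K$ are allowed.
Moreover the divisible part survives these extensions up to a finite kernel.
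Hence it is absorbed by the identity component, and $M(A)$ becomes arbitrarily large.

The central problem in this subject is the finiteness of $\Sha(A/K)$ over a finite base field.
We fall short of it, and prove it for no new $A$.
We prove the finiteness of the subgroup split by purely inseparable extensions.
Yuan \cite{Yua21} obtained this under positivity assumptions on the Hodge bundle,
which cover elliptic curves.
Our result needs no positivity, ordinarity or semistability.

\subsection{Statement of the main theorems}

From now on $k$ is algebraically closed or finite, and $X$ is geometrically connected.
Let $A_{n}$ be the pullback of $A$ by the $p^{n}$-th power map of $K$, with N\'eron model $\A^{(n)}$.
We have the Frobenius and Verschiebung isogenies
$F \colon A_{n} \to A_{n+1}$ and $V \colon A_{n+1} \to A_{n}$.
The map $F^{n}$ is a Galois equivariant bijection
from $A((K^{\sep})^{1/p^{n}})$ to $A_{n}(K^{\sep})$.
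Hence it identifies the restriction map $H^{1}(K, A) \to H^{1}(K^{1/p^{n}}, A)$ with
\begin{equation} \label{eq: Frobenius is restriction}
	F^{n} \colon H^{1}(K, A) \to H^{1}(K, A_{n}),
\end{equation}
and similarly for the completions of $K$.

Let $U \subset X$ be the open set where $A$ has good reduction with the generic Newton polygon,
and let $G$ be the $p$-divisible group of $\A$ over $U$.
Its contravariant Dieudonn\'e $F$-isocrystal $\D(G)$ is overconvergent.
Let
\[
	W(A) = \Q \otimes \varprojlim_{m} A(\overline{K})[p^{m}],
\]
a representation of $\Gal(K^{\sep}/K)$ whose dimension is the $p$-rank of $A$.
We use two conditions, both of which depend only on the isogeny class of $A$.
\begin{itemize}
	\item[(R)]
		On every non-zero subquotient of $W(A)$,
		the inertia group of some closed point of $X$ has infinite image.
	\item[(S)]
		Every non-zero overconvergent quotient of $\D(G)$ has $0$ among its slopes.
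\end{itemize}
If $A$ is ordinary, then (R) implies (S).
A non-isotrivial elliptic curve satisfies both.
See Prop.\ \ref{prop: conditions}.

\begin{MainThm} \label{thm: A}
Assume that $k$ is algebraically closed and $A$ satisfies \textup{(R)}.
Then for any $\alpha \in \Sha(A/K)[p^{\infty}]$,
the class $F^{n} \alpha$ lies in the identity component of $\HH^{1}(X, \A^{(n)})$ for all large $n$.
Hence the ind-algebraic group
\[
	\varinjlim_{n} \HH^{1}(X, \A^{(n)})[p^{\infty}],
\]
which is the $p$-primary Tate-Shafarevich scheme of $A$ over the perfect closure $K^{\perf}$,
is connected.
\end{MainThm}

\begin{MainThm} \label{thm: B}
Assume that $k$ is algebraically closed and $A$ satisfies \textup{(S)}.
Write $\Sha(A/K)_{\divis}[p^{\infty}] \cong (\Q_{p}/\Z_{p})^{t}$.
Then only finitely many elements of this group become trivial over $K^{\perf}$,
and there are integers $c_{1}, \dots, c_{t}$ such that
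\[
	M(A_{n}) \cong \bigoplus_{i=1}^{t} \Z / p^{n + c_{i}} \Z
\]
for all large $n$.
In particular, $M(A_{n}) = 0$ for all $n$ if and only if $t = 0$.
\end{MainThm}

\begin{MainThm} \label{thm: C}
Assume that $k$ is finite and $\End_{K}(A) \otimes \Q_{p}$ acts faithfully on $W(A)$.
Then the kernel of $\Sha(A/K) \to H^{1}(K^{\perf}, A)$ is finite.
\end{MainThm}

The assumption of Thm.\ \ref{thm: C} holds whenever
$A$ has positive $p$-rank and $\End_{K}(A) \otimes \Q_{p}$ is a simple algebra.

Thm.\ \ref{thm: B} shows that $M(A)$ can be non-zero
for an elliptic surface satisfying the Tate conjecture (Prop.\ \ref{prop: Kummer}).
For supersingular surfaces satisfying (S), on the other hand, Suzuki's suggestion is right:
the vanishing of all $M(A_{n})$ is equivalent to $\rho = b_{2}$ (Prop.\ \ref{prop: Tate}).
We also compute $M(A)$ in the example left undecided in \cite[Rmk.\ 3.4.2]{Suz20}.
It is $(\Z/p\Z)^{2}$ (Prop.\ \ref{prop: product}).

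\subsection{Outline of proof}

Let $L(A)$ be the inverse limit of the $p^{m}$-Selmer groups.
By Suzuki's duality, the Pontryagin dual of the $p$-primary component group of $\HH^{1}(X, \A)$
embeds into $L(A^{\vee})$, and $F$ is adjoint to $V$.
All three theorems are thereby reduced to two statements:
\begin{enumerate}
	\item no non-zero element of $L(A)$ lies in $V^{n} L(A_{n})$ for all $n$;
	\item the lattices defined by $L(A_{n})$ in $L(A) \otimes \Q$ are eventually constant.
\end{enumerate}

An element of $L(A)$ gives an extension of $\Q_{p}/\Z_{p}$ by $G$ over $U$.
A failure of (1) gives such an extension that splits modulo the multiplicative part of $G$.
A failure of (2) gives one that splits modulo the connected part.
The local Selmer conditions imply that the $F$-isocrystal of the extension is overconvergent.
The theorem of Tsuzuki \cite{Tsu23} and D'Addezio \cite{DAd23} on minimal slopes
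then turns either partial splitting into a full splitting up to isogeny.

This way of splitting extensions is due to Ambrosi \cite{Amb23}, building on \cite{AD22}.
He applied it to Kummer classes of points
in order to study the finite generation of $A(K^{\perf})$,
and the assumption of Thm.\ \ref{thm: C} is a form of his condition on idempotents.
See also R\"ossler \cite{Ros20}.
Here it is applied to all Selmer classes, including the transcendental ones,
and to the multiplicative part as well as the connected part.

\subsection{Organization}

\S \ref{sec: isocrystals} proves the splitting criterion, Prop.\ \ref{prop: splitting}.
\S \ref{sec: tower} recalls the duality, proves (1) and (2),
and deduces Thms.\ \ref{thm: A} and \ref{thm: B}.
\S \ref{sec: more} contains the examples and the proof of Thm.\ \ref{thm: C}.

\begin{Notation}
Cohomology and Ext groups are taken in the fppf topology.
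For an abelian group $N$, we write $N_{\divis}$ for its maximal divisible subgroup,
$N^{\wedge} = \varprojlim N/p^{m}N$ and $T_{p} N = \varprojlim N[p^{m}]$.
Pontryagin duals are denoted by $\PD$.
The subgroup scheme of $\A$ with connected fibers is $\A_{0}$.
The dual of $A$ is $A^{\vee}$.
We have $(A_{n})^{\vee} = (A^{\vee})_{n}$, the dual of $F$ is $V$, and $VF = FV = p$.
Since the $p$-rank is constant on $U$,
the maximal \'etale quotient $G^{\et}$ and the maximal multiplicative subgroup $G^{\mu}$ of $G$
exist as $p$-divisible groups over $U$ (\cite[II, Prop.\ 4.9]{Mes72} and duality).
\end{Notation}

\section{Selmer classes and overconvergent $F$-isocrystals}
\label{sec: isocrystals}

\subsection{Compact Selmer groups}

Let $\Sel_{p^{m}}(A) \subset H^{1}(K, A[p^{m}])$ be the inverse image of $\Sha(A/K)$,
and set $L(A) = \varprojlim_{m} \Sel_{p^{m}}(A)$.

\begin{Prop} \label{prop: L}
There is an exact sequence of finitely generated $\Z_{p}$-modules
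\[
	0 \to A(K)^{\wedge} \to L(A) \to T_{p} \Sha(A/K) \to 0.
\]
The torsion part of $L(A)$ is the image of $A(K)[p^{\infty}]$.
An isogeny induces an isomorphism on $L \otimes \Q$.
\end{Prop}

\begin{proof}
By the Lang-N\'eron theorem,
$A(K)$ is the direct sum of a divisible group and a finitely generated group.
In particular the groups $A(K)/p^{m}A(K)$ are finite, so the Kummer sequences stay exact in the limit.
The module $T_{p} \Sha(A/K)$ is free of finite rank,
by \cite[Thm.\ 3.4.1 (2), (4)]{Suz20} if $k$ is algebraically closed
and by \cite{Mil70} if $k$ is finite.
The statement on torsion follows.
The last statement holds since $L$ is an additive functor.
\end{proof}

Let $H$ be a $p$-divisible group over an integral scheme $S$.
We have $R\Hom_{S}(\Z/p^{m}\Z, H) = R\Gamma(S, H[p^{m}])$,
and the groups $H[p^{m}](S)$ are finite.
Passing to the limit gives
\begin{equation} \label{eq: Ext}
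	\Ext^{1}_{S}(\Q_{p}/\Z_{p}, H) = \varprojlim_{m} H^{1}(S, H[p^{m}]).
\end{equation}
For an element $x$ of this group, let $E_{x}$ be the middle term of the corresponding extension.
It is a $p$-divisible group.
If $S = U$, then
\begin{equation} \label{eq: generic injectivity}
	H^{1}(U, H[p^{m}]) \to H^{1}(K, H[p^{m}])
\end{equation}
is injective, since a generic section of a finite $U$-scheme extends to $U$.

\begin{Prop} \label{prop: spreading}
The subgroup $\Sel_{p^{m}}(A)$ is contained in $H^{1}(U, G[p^{m}])$.
Hence $L(A) \subset \Ext^{1}_{U}(\Q_{p}/\Z_{p}, G)$.
\end{Prop}

\begin{proof}
The map $H^{1}(U, \A) \to H^{1}(K, A)$ is injective, since $\A$ is proper over $U$.
Its image contains $\Sha(A/K)$
by \cite[III, Prop.\ 9.2]{Mil06} and \cite[Thm.\ 3.4.1 (4)]{Suz20}.
As $\A(U) = A(K)$, the result follows by comparing the Kummer sequences over $U$ and over $K$.
\end{proof}

\subsection{$F$-isocrystals and hulls}

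We call a convergent $F$-isocrystal on $U$ \emph{overconvergent}
if it comes from an overconvergent $F$-isocrystal.
For $v \in X \setminus U$, let $K_{v}$ be the completion and $\Order_{v}$ its ring of integers.
A convergent $F$-isocrystal on $U$ restricts to an $F$-isocrystal over $K_{v}$,
that is, to a $(\varphi, \nabla)$-module over the fraction field of a Cohen ring of $K_{v}$.
We call such a module overconvergent if it descends to the bounded Robba ring.
We use the following known results.

\begin{enumerate}
	\item[(I1)]
		The forgetful functor from overconvergent objects is exact and fully faithful,
		both over $U$ and over $K_{v}$ \cite[Thms.\ 1.1, 5.1]{Ked04}.
		Hence kernels, images and cokernels of morphisms between overconvergent objects
		are overconvergent.
		So are direct summands of overconvergent objects.
	\item[(I2)]
		A convergent $F$-isocrystal on $U$ is overconvergent
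		if its restriction to $K_{v}$ is so for every $v \in X \setminus U$
		(\cite{MT04}; see also \cite{Tri08}).
	\item[(I3)]
		The contravariant functor $\D$ from $p$-divisible groups to $F$-isocrystals
		is exact and commutes with base change \cite{BBM82}.
		Over $U$, it is fully faithful up to isogeny \cite[Thm.\ 4.1.1]{BM90}.
		The slopes of its values lie in $[0, 1]$,
		with \'etale groups having slope $0$ and multiplicative groups slope $1$.
		The object $\one = \D(\Q_{p}/\Z_{p})$ is the unit object.
		The object $\D(G)$ is overconvergent \cite{Ete02}.
	\item[(I4)]
		The $p$-adic representation attached to an overconvergent $F$-isocrystal of slope $0$ on $U$
		has finite image on every inertia group \cite{Tsu98}.
\end{enumerate}

Let $\mathcal{M}$ be an overconvergent $F$-isocrystal on $U$ with constant Newton polygon,
and let $\mathcal{N} \subset \mathcal{M}$ be a convergent subobject.
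By (I1), there is a smallest overconvergent subobject of $\mathcal{M}$ containing $\mathcal{N}$.
It is called the \emph{hull} of $\mathcal{N}$ and denoted by $\overline{\mathcal{N}}$.
If $\mathcal{N} \ne 0$, let $S_{1}(\mathcal{N})$ be the first step of its slope filtration,
which is the part of smallest slope.

\begin{Thm}[Tsuzuki \cite{Tsu23}, D'Addezio {\cite[Thm.\ 4.1.3]{DAd23}}] \label{thm: minimal slope}
If $\mathcal{N} \ne 0$, then $S_{1}(\overline{\mathcal{N}}) = S_{1}(\mathcal{N})$.
\end{Thm}

Our two conditions are statements about hulls.

\begin{Prop} \label{prop: conditions} \leavevmode
\begin{enumerate}
	\item If $A$ satisfies \textup{(R)}, then the hull of $\D(G/G^{\mu})$ in $\D(G)$ is $\D(G)$.
	\item Condition \textup{(S)} holds if and only if the hull of $\D(G^{\et})$ in $\D(G)$ is $\D(G)$.
	\item If $A$ is ordinary, then \textup{(R)} implies \textup{(S)}.
	\item An elliptic curve with non-constant $j$-invariant satisfies \textup{(R)} and \textup{(S)}.
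\end{enumerate}
\end{Prop}

\begin{proof}
(1)
The quotient of $\D(G)$ by the hull is overconvergent.
It is a quotient of $\D(G^{\mu})$, so it is pure of slope $1$.
A polarization identifies a Tate twist of its dual
with an overconvergent subobject of $\D(G)$ of slope $0$.
This subobject lies in $\D(G^{\et})$ and hence corresponds to a quotient of $W(A)$.
That quotient is zero by (I4) and (R).

(2)
The subobject $\D(G^{\et})$ is the slope $0$ part of $\D(G)$.
Hence a quotient of $\D(G)$ has no slope $0$ if and only if $\D(G^{\et})$ maps to zero in it.

(3)
In this case $G/G^{\mu} = G^{\et}$.

(4)
The curve is ordinary, so $W(A)$ has dimension one.
The $j$-invariant takes a supersingular value at some closed point of $X$.
The inertia group there has infinite image by Igusa's theorem \cite[Thm.\ 4.3]{Kat73}.
\end{proof}

\subsection{Overconvergence of Selmer extensions}

The argument below is in the spirit of Trihan's treatment
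of semistable $p$-divisible groups \cite{Tri08}.

\begin{Prop} \label{prop: overconvergence}
For any $x \in L(A)$, the $F$-isocrystal $\D(E_{x})$ on $U$ is overconvergent.
\end{Prop}

\begin{proof}
Step 1: We may assume that $A$ is semistable everywhere.
Indeed, $A$ becomes semistable over the finite \'etale covering $\pi \colon U' \to U$
obtained by adjoining the $l$-torsion points for an odd prime $l \ne p$,
and $x$ restricts to a Selmer class there.
If $\pi^{\ast} \D(E_{x})$ is overconvergent, then so is $\pi_{\ast} \pi^{\ast} \D(E_{x})$,
and so is its direct summand $\D(E_{x})$ by (I1).

Step 2: Fix $v \in X \setminus U$ and work over $\Order_{v}$.
Multiplication by $p^{m}$ on the semi-abelian scheme $\A_{0}$ is quasi-finite, flat and surjective.
The finite parts of its kernels form a $p$-divisible group $H$ over $\Order_{v}$,
with $H_{K_{v}} \subset G_{K_{v}}$ \cite[IX, \S 2.2]{Gro72}.
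For $P \in \A_{0}(\Order_{v})$, the finite part of the fiber of $p^{m}$ over $P$
is finite and faithfully flat over $\Order_{v}$.
It has the same points as the whole fiber in any finite $\Order_{v}$-algebra,
so it is a torsor under $H[p^{m}]$.
This gives maps
\[
	\A_{0}(\Order_{v}) / p^{m} \A_{0}(\Order_{v}) \to H^{1}(\Order_{v}, H[p^{m}]).
\]
They are compatible with change of $m$ and with the Kummer maps of $A$ over $K_{v}$.

Step 3: Write $x = (x_{m})$.
Over $K_{v}$, the class $x_{m}$ is the Kummer class of a point $P_{m} \in A(K_{v})$,
and $P_{m+1} - P_{m} \in p^{m} A(K_{v})$.
Let $c$ be the index of $\A_{0}(\Order_{v})$ in $A(K_{v})$, which is finite.
Then $c P_{m} \in \A_{0}(\Order_{v})$ and $c P_{m+1} - c P_{m} \in p^{m} \A_{0}(\Order_{v})$.
By Step 2 and \eqref{eq: Ext}, the points $c P_{m}$ define an element
$y \in \Ext^{1}_{\Order_{v}}(\Q_{p}/\Z_{p}, H)$
whose image in $\Ext^{1}_{K_{v}}(\Q_{p}/\Z_{p}, G)$ is $cx$.

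Step 4: Over $K_{v}$, the group $E_{cx}$ is therefore the pushout of $E_{y}$ along $H \to G$.
Since $E_{x}$ is isogenous to $E_{cx}$, we get an exact sequence
\[
	0 \to \D(E_{x}) \to \D(E_{y}) \oplus \D(G) \to \D(H)
\]
over $K_{v}$.
The objects $\D(E_{y})$ and $\D(H)$ are overconvergent since they come from $\Order_{v}$,
and $\D(G)$ is so by (I3).
Hence $\D(E_{x})$ is overconvergent over $K_{v}$ by (I1).
We conclude by (I2).
\end{proof}

\subsection{A splitting criterion}

\begin{Prop} \label{prop: splitting}
Let $G \to H$ be an epimorphism of $p$-divisible groups over $U$
such that the hull of $\D(H)$ in $\D(G)$ is $\D(G)$.
If $x \in L(A)$ maps to zero in $H^{1}(K, H[p^{m}])$ for all $m$, then $x$ is torsion.
\end{Prop}

\begin{proof}
We may assume that $A \ne 0$, so that $H \ne 0$.
By Prop.\ \ref{prop: overconvergence},
\[
	0 \to \one \to \D(E_{x}) \to \D(G) \to 0
\]
is an exact sequence of overconvergent $F$-isocrystals with constant Newton polygons.
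By \eqref{eq: Ext} and \eqref{eq: generic injectivity},
the pushout of $E_{x}$ along $G \to H$ splits over $U$.
Hence there is a convergent subobject $\mathcal{N} \subset \D(E_{x})$
mapping isomorphically onto $\D(H)$.
Let $\overline{\mathcal{N}}$ be its hull in $\D(E_{x})$.

Suppose that $\one \subset \overline{\mathcal{N}}$.
Since all slopes are non-negative, Thm.\ \ref{thm: minimal slope} gives
\[
	\one \subset S_{1}(\overline{\mathcal{N}}) = S_{1}(\mathcal{N}) \subset \mathcal{N}.
\]
This contradicts $\mathcal{N} \cap \one = 0$.
As $\one$ has rank one, it follows that $\overline{\mathcal{N}} \cap \one = 0$.
The image of $\overline{\mathcal{N}}$ in $\D(G)$ is overconvergent by (I1) and contains $\D(H)$,
so it is all of $\D(G)$.
Thus $\overline{\mathcal{N}}$ splits the sequence.

By (I3), there is a homomorphism $E_{x} \to G$ whose restriction to $G$
is multiplication by $p^{a}$ for some $a \ge 0$.
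This means that $p^{a} x = 0$.
\end{proof}

\section{The Frobenius tower}
\label{sec: tower}

\subsection{Duality for component groups}

In this subsection, $k$ is algebraically closed.
Let $\Sigma(A)$ be the $p$-primary part of the Selmer scheme of \cite[\S 3.4]{Suz20}.
It is the group $H^{0}(R\mathbf{\Gamma}(X, \A) \otimes^{L} \Q_{p}/\Z_{p})$
and fits in an exact sequence
\begin{equation} \label{eq: Selmer scheme}
	0 \to A(K) \otimes \Q_{p}/\Z_{p} \to \Sigma(A) \to \HH^{1}(X, \A)[p^{\infty}] \to 0.
\end{equation}
Set $L_{0}(A) = \varprojlim_{m} H^{0}(R\Gamma(X, \A_{0}) \otimes^{L} \Z/p^{m}\Z)$.
It fits in an exact sequence
\begin{equation} \label{eq: L zero}
	0 \to \Gamma(X, \A_{0})^{\wedge} \to L_{0}(A) \to T_{p} H^{1}(X, \A_{0}) \to 0.
\end{equation}
We need the following part of Suzuki's duality.
See \cite[Prop.\ 3.3.2, proof of Prop.\ 3.3.3, Thm.\ 3.4.1 (7)]{Suz20}.

\begin{Thm}[Suzuki] \label{thm: Suzuki}
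The canonical extension of the Poincar\'e biextension to $(\A_{0}^{\vee}, \A)$ induces,
by cup product and the degree map, an isomorphism
$L_{0}(A^{\vee}) \cong (\pi_{0} \Sigma(A))^{\PD}$.
The induced pairing between $\Gamma(X, \A_{0}^{\vee})$ and $A(K) \otimes \Q_{p}/\Z_{p}$
is given by the height pairing.
\end{Thm}

Let $\Pi(A)$ be the $p$-primary part of $\pi_{0} \HH^{1}(X, \A)$.

\begin{Prop} \label{prop: iota}
There is an injective $\Z_{p}$-linear map $\iota_{A} \colon \Pi(A)^{\PD} \to L(A^{\vee})$
with the following property.
For any homomorphism $f \colon A \to B$, the dual of $\Pi(A) \to \Pi(B)$
is the restriction of $f^{\vee} \colon L(B^{\vee}) \to L(A^{\vee})$.
\end{Prop}

\begin{proof}
By \eqref{eq: Selmer scheme} and Thm.\ \ref{thm: Suzuki},
the group $\Pi(A)^{\PD}$ embeds into $L_{0}(A^{\vee})$.
Restriction to the generic point maps \eqref{eq: L zero} to the sequence of Prop.\ \ref{prop: L}.
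The subgroup $\Gamma(X, \A_{0}) \subset A(K)$ has finite index,
and $H^{1}(X, \A_{0}) \to \Sha(A/K)$ has finite kernel \cite[Prop.\ 3.2.4]{Suz20}.
Hence the maps on the two outer terms are injective, and so is $L_{0}(A) \to L(A)$.
Applying this to $A^{\vee}$ defines $\iota_{A}$.

The Poincar\'e biextensions of $A$ and $B$ have isomorphic pullbacks to $(B^{\vee}, A)$.
By the uniqueness of extensions of biextensions \cite[VIII, Thm.\ 7.1]{Gro72},
the same holds for the pullbacks of their canonical extensions to $(\mathcal{B}_{0}^{\vee}, \A)$.
Hence $f$ and $f^{\vee}$ are adjoint under the cup product pairings.
\end{proof}

\subsection{Universal norms for Verschiebung}

\begin{Prop} \label{prop: norms}
If $A$ satisfies \textup{(R)}, then $\bigcap_{n} V^{n} L(A_{n}) = 0$ in $L(A)$.
\end{Prop}

\begin{proof}
Let $x = V^{n} y_{n}$ with $y_{n} \in L(A_{n})$ for all $n$.
Set $H = G/G^{\mu}$.
The Cartier dual of $H[p^{m}]$ over $K$ is connected.
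Hence for each $m$ there is an $n$ such that
the iterated Verschiebung $H[p^{m}]^{(p^{n})} \to H[p^{m}]$ over $K$ is zero.
As Verschiebung is functorial, $x$ maps to zero in $H^{1}(K, H[p^{m}])$ for all $m$.
By Props.\ \ref{prop: conditions} (1) and \ref{prop: splitting}, $x$ is torsion.

Since $V^{n}$ is an isogeny, $y_{n}$ is torsion as well.
By Prop.\ \ref{prop: L}, it comes from a point of $A_{n}(K)[p^{\infty}]$.
This point is $F^{n} z_{n}$ for some $z_{n} \in A(K^{\perf})[p^{\infty}]$,
and then $x$ comes from $V^{n} F^{n} z_{n} = p^{n} z_{n}$.
By (R), the representation $W(A)$ has no non-zero invariants.
Hence $A(K^{\perf})[p^{\infty}]$ is finite, and $p^{n} z_{n} = 0$ for large $n$.
Thus $x = 0$.
\end{proof}

\subsection{Boundedness of the Selmer lattices}

Identify $L(A_{n}) \otimes \Q$ with $L(A) \otimes \Q$ by means of $F^{n}$,
and let $\Lambda_{n}(A)$ be the image of $L(A_{n})$ in this space.
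Similarly, let $T_{n}$ be the image of $T_{p} \Sha(A_{n}/K)$ in $T_{p} \Sha(A/K) \otimes \Q$.
Both are increasing sequences of $\Z_{p}$-lattices.

\begin{Prop} \label{prop: bounded}
If $A$ satisfies \textup{(S)}, then the sequences $\Lambda_{n}(A)$ and $T_{n}$ are eventually constant.
\end{Prop}

\begin{proof}
By Prop.\ \ref{prop: L}, the lattice $T_{n}$ is the image of $\Lambda_{n}(A)$.
So it is enough to treat the latter.

Set $Y = \varprojlim_{m} H^{1}(K, G^{\et}[p^{m}])$.
This is the first continuous Galois cohomology group of the Tate module of $G^{\et}$.
Its torsion part is the quotient of $G^{\et}(K)$ by its maximal divisible subgroup.
Hence it is finite, and killed by some $p^{e}$.
Also $\bigcap_{m} p^{m} Y = 0$, since the $m$-th term of the limit is killed by $p^{m}$.
The isogeny $F^{n}$ induces an isomorphism on the \'etale quotients of the $p$-divisible groups.
Therefore we have maps $\varepsilon_{n} \colon L(A_{n}) \to Y$
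with $\varepsilon_{n} F^{n} = \varepsilon_{0}$.

Suppose that $\Lambda_{n}(A)$ is not eventually constant.
A $\Z_{p}$-submodule of a finite-dimensional $\Q_{p}$-vector space
is either finitely generated or contains a line.
Hence $\bigcup_{n} \Lambda_{n}(A)$ contains a line.
Choose a non-torsion $x \in L(A)$ whose image lies on it.
For each $m$, there are $n$ and $y \in L(A_{n})$ such that $F^{n} x - p^{m} y$ is torsion.
Applying $p^{e} \varepsilon_{n}$ gives $\varepsilon_{0}(p^{e} x) \in p^{m} Y$.
Thus $\varepsilon_{0}(p^{e} x) = 0$.
By Props.\ \ref{prop: conditions} (2) and \ref{prop: splitting}, $p^{e} x$ is torsion,
a contradiction.
\end{proof}

\begin{Prop} \label{prop: kernel}
If $A$ satisfies \textup{(S)}, then the kernel of
$\Sha(A/K)_{\divis}[p^{\infty}] \to H^{1}(K^{\perf}, A)$ is finite.
\end{Prop}

\begin{proof}
The source is $(T_{0} \otimes \Q)/T_{0}$, and the kernel of $F^{n}$ on it is $T_{n}/T_{0}$.
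By \eqref{eq: Frobenius is restriction}, the kernel in question is $\bigcup_{n} T_{n}/T_{0}$.
This is finite by the previous proposition.
\end{proof}

\subsection{Main theorems}

In this subsection, $k$ is algebraically closed.
Note that $A^{\vee}$ and $A_{n}$ are isogenous to $A$,
so they satisfy (R) or (S) whenever $A$ does.

\begin{proof}[Proof of Thm.\ \ref{thm: A}]
Let $N_{n}$ be the kernel of $F^{n} \colon \Pi(A) \to \Pi(A_{n})$.
Its annihilator in $\Pi(A)^{\PD}$ is the image of $\Pi(A_{n})^{\PD}$.
By Prop.\ \ref{prop: iota}, the map $\iota_{A}$ sends this image into $V^{n} L(A_{n}^{\vee})$.
Hence the annihilator of $\bigcup_{n} N_{n}$ embeds into $\bigcap_{n} V^{n} L(A_{n}^{\vee})$,
which is zero by Prop.\ \ref{prop: norms}.
Therefore $\bigcup_{n} N_{n} = \Pi(A)$, which is the first statement.
Applying it to every $A_{n}$ gives $\varinjlim_{n} \Pi(A_{n}) = 0$, which is the second.
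\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm: B}]
The finiteness statement is Prop.\ \ref{prop: kernel}.

Set $P_{n} = T_{p} \Pi(A_{n})$.
By \cite[Prop.\ 2.2.5]{Suz20}, we have an exact sequence
\[
	0 \to M(A_{n}) \to \Sha(A_{n}/K)_{\divis}[p^{\infty}] \to \Pi(A_{n})_{\divis} \to 0.
\]
Since $M(A_{n})$ is finite, we may view $P_{n}$ as a lattice
in the $t$-dimensional space $T_{p} \Sha(A/K) \otimes \Q$, with
\[
	T_{n} \subset P_{n}, \qquad M(A_{n}) \cong P_{n}/T_{n}.
\]
In this space $F$ acts as the identity, so $V$ acts as multiplication by $p$.
Hence $p P_{n+1} \subset P_{n}$.
In other words, the lattices $p^{n} P_{n}$ decrease.

We bound them from below.
The dual lattice $P_{n}^{\ast}$ is the quotient of $\Pi(A_{n})^{\PD}$ by its torsion part.
Embed $P_{0}^{\ast} \otimes \Q$ into $L(A^{\vee}) \otimes \Q$ by $\iota_{A}$.
By Prop.\ \ref{prop: iota}, the sublattice $P_{n}^{\ast} \subset P_{0}^{\ast}$
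lies in the image of $V^{n} L(A_{n}^{\vee})$, which is $p^{n} \Lambda_{n}(A^{\vee})$.
By Prop.\ \ref{prop: bounded}, all the $\Lambda_{n}(A^{\vee})$ lie in a single lattice $\Lambda$.
Choose $c$ such that $\Lambda \cap (P_{0}^{\ast} \otimes \Q) \subset p^{-c} P_{0}^{\ast}$.
Then $P_{n}^{\ast} \subset p^{n-c} P_{0}^{\ast}$.
Dually,
\[
	p^{n} P_{n} \supset p^{c} P_{0}
\]
for all $n$.

It follows that $p^{n} P_{n}$ is equal to a fixed lattice $P$ for large $n$.
Also $T_{n}$ is equal to a fixed lattice $T$ for large $n$ by Prop.\ \ref{prop: bounded}.
Choose a basis $e_{1}, \dots, e_{t}$ of $P$ and integers $c_{i}$
such that the $p^{c_{i}} e_{i}$ form a basis of $T$.
Then $M(A_{n}) \cong p^{-n} P / T \cong \bigoplus_{i} \Z/p^{n + c_{i}}\Z$ for large $n$.
If $t = 0$, then $P_{n} = 0$ and hence $M(A_{n}) = 0$ for every $n$.
\end{proof}

\begin{Rmk}
Thm.\ \ref{thm: A} is false without any assumption on $A$.
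Let $A$ be a constant ordinary elliptic curve.
Suppose that the Jacobian $J$ of $X$ has positive $p$-rank and $\Hom(J, A) = 0$.
Then $\HH^{1}(X, \A)[p^{\infty}]$ is the \'etale group
$H^{1}(X, \Q_{p}/\Z_{p}) \oplus J(k)[p^{\infty}]$, and the same holds for every $A_{n}$.
The first summand is non-zero, and $F$ is an isomorphism on it.
\end{Rmk}

\section{Some more results}
\label{sec: more}

\subsection{Relation to the Tate conjecture}

Let $k$ be algebraically closed.
Let $A$ be the Jacobian of a proper smooth geometrically connected curve over $K$
with a rational point, and $\mathcal{C}$ a proper flat regular model of this curve over $X$.
Then $\Sha(A/K)$ is the Brauer group of $\mathcal{C}$.
By \cite[II, \S 5]{Ill79} (see also the proof of \cite[Prop.\ 3.2.11]{Suz20}),
the integer $t$ of Thm.\ \ref{thm: B} is
\begin{equation} \label{eq: corank}
	t = r - \rho,
\end{equation}
where $r$ is the multiplicity of the slope $1$ in the second crystalline cohomology of $\mathcal{C}$
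and $\rho$ is the Picard number.
The surface is called supersingular if $r$ equals the second Betti number $b_{2}$.
For such a surface over $\overline{\F}_{p}$, the Tate conjecture says that $\rho = b_{2}$.

\begin{Prop} \label{prop: Tate}
Assume that $\mathcal{C}$ is supersingular and $A$ satisfies \textup{(S)}.
Then the following are equivalent:
\begin{enumerate}
	\item $\rho = b_{2}$.
	\item $M(A_{n}) = 0$ for all $n$.
	\item The order of $M(A_{n})$ is bounded.
\end{enumerate}
\end{Prop}

\begin{proof}
Each is equivalent to $t = 0$, by \eqref{eq: corank} and Thm.\ \ref{thm: B}.
\end{proof}

Without supersingularity, the Tate conjecture does not force $M(A)$ to vanish.

\begin{Prop} \label{prop: Kummer}
Let $p$ be odd and $k = \overline{\F}_{p}$.
For $i = 1, 2$, let $E_{i} \colon y_{i}^{2} = f_{i}(x_{i})$ be non-isogenous ordinary elliptic curves
with non-zero $j$-invariants, where the $f_{i}$ are monic cubics.
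Let $A$ be the plane cubic $f_{1}(x_{1}) = u^{2} f_{2}(x_{2})$ over $K = k(u)$.
Then $A$ is an elliptic curve, the elliptic surface of every $A_{n}$ satisfies the Tate conjecture, and
\[
	M(A_{n}) \cong \Z/p^{n + c_{1}}\Z \oplus \Z/p^{n + c_{2}}\Z
\]
for some integers $c_{1}, c_{2}$ and all large $n$.
\end{Prop}

\begin{proof}
Since $j(E_{i}) \ne 0$, the derivative $f_{i}'$ has a simple root $a_{i} \in k$.
An affine singular point of $A$ would have both coordinates in $k$,
which is impossible as $u$ is transcendental and the $f_{i}$ are separable.
If $p \ne 3$, the line at infinity meets $A$ transversally.
If $p = 3$, let $b_{i} \ne 0$ be the coefficient of $x^{2}$ in $f_{i}$.
At the point $(u^{2/3} : 1 : 0)$, the derivative in the third homogeneous coordinate
is $b_{1} u^{4/3} - b_{2} u^{2} \ne 0$.
Hence $A$ is smooth.
Roots of $f_{1}$ and $f_{2}$ give a rational point.

The member of the pencil with $u^{2} = f_{1}(a_{1})/f_{2}(a_{2})$
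has an ordinary double point at $(a_{1}, a_{2})$.
So $j(A)$ has a pole, and $A$ satisfies (S) by Prop.\ \ref{prop: conditions} (4).

Setting $u = y_{1}/y_{2}$ identifies the function field of $\mathcal{C}$
with that of the Kummer surface of $E_{1} \times E_{2}$.
For the Kummer surface, $r = 20$ and $\rho = 18$.
Since $r - \rho$ is a birational invariant, $t = 2$, and Thm.\ \ref{thm: B} gives the formula.
The elliptic surface of $A_{n}$ is birational to a purely inseparable covering of $\mathcal{C}$.
Hence it is dominated by a Frobenius twist of $E_{1} \times E_{2}$,
and satisfies the Tate conjecture by \cite[\S 5]{Tat94}.
\end{proof}

\subsection{A product of two curves}

The following case is singled out in \cite[Rmk.\ 3.4.2]{Suz20}.
It satisfies neither (R) nor (S), and no Frobenius pullback is needed.

\begin{Prop} \label{prop: product}
Let $k$ be algebraically closed and $X$ a supersingular elliptic curve.
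Let $B$ be the Jacobian of a curve of genus two over $k$,
and assume that $B$ is simple of $p$-rank one.
Then $M(B_{K}) \cong (\Z/p\Z)^{2}$.
\end{Prop}

\begin{proof}
For any abelian variety $B'$ over $k$,
we have $\Sigma(B'_{K}) = \varinjlim_{m} \HH^{1}(X, B'[p^{m}])$.
This is an additive functor of the $p$-divisible group of $B'$.
The local-local part of $B[p^{\infty}]$ has height two and dimension one, so
\[
	B[p^{\infty}] \cong X[p^{\infty}] \times \mu_{p^{\infty}} \times \Q_{p}/\Z_{p}.
\]
Since $X$ has $p$-rank zero, the perfect groups
$\HH^{1}(X, \mu_{p^{m}})$ and $\HH^{1}(X, \Z/p^{m}\Z)$ vanish.
Hence $\Sigma(B_{K}) \cong \Sigma$,
where $\Sigma = \Sigma(X_{K})$ is the Selmer scheme of the constant elliptic curve $X_{K}$.
As $\Hom(X, B) = 0$, the sequence \eqref{eq: Selmer scheme} identifies $\Sigma(B_{K})$
with the $p$-primary Tate-Shafarevich scheme of $B_{K}$.
Thus $M(B_{K}) \cong \Sigma_{0} \cap \Sigma_{\divis}$.

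We compute this intersection using $X_{K}$.
Let $R = \End(X) \otimes \Z_{p}$, the maximal order of the quaternion division algebra over $\Q_{p}$.
The surface $X \times X$ has $\rho = b_{2} = 6$,
so $\Sha(X_{K}/K)[p^{\infty}]$ has no divisible part by \eqref{eq: corank}.
Hence $\Sigma_{\divis} = R \otimes \Q_{p}/\Z_{p}$ by \eqref{eq: Selmer scheme},
and $L_{0}(X_{K}) = R$ by \eqref{eq: L zero}.
By Thm.\ \ref{thm: Suzuki}, the map $\Sigma_{\divis} \to \pi_{0} \Sigma = R^{\PD}$
is induced by the height pairing.
Up to sign, this pairing sends $(a, b)$ to the reduced trace of $a \bar{b}$.
The kernel is therefore the discriminant group of $R$, which is $(\Z/p\Z)^{2}$.
\end{proof}

\subsection{Link to the finite base field case}

\begin{proof}[Proof of Thm.\ \ref{thm: C}]
Since $k$ is finite, $\D(G)$ is semisimple as an overconvergent $F$-isocrystal,
and its endomorphism algebra is the opposite of $\End_{K}(A) \otimes \Q_{p}$
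(\cite{Pal22}, based on \cite{dJ98}).
Hence any non-zero overconvergent quotient of $\D(G)$ is isomorphic to
the image of a non-zero idempotent $e \in \End_{K}(A) \otimes \Q_{p}$.
The rank of its slope $0$ part is $\dim e W(A)$, which is positive by assumption.
Thus $A$ satisfies (S).

The kernel in question is $p$-primary.
It meets $\Sha(A/K)_{\divis}[p^{\infty}]$ in a finite group by Prop.\ \ref{prop: kernel}.
This divisible group has finite index in $\Sha(A/K)[p^{\infty}]$ by \cite{Mil70}.
Hence the kernel is finite.
\end{proof}

\begin{Rmk}
By \cite{KT03}, the finiteness of $\Sha(A/K)[p^{\infty}]$
implies the full conjecture of Birch and Swinnerton-Dyer for $A$.
So under the assumption of Thm.\ \ref{thm: C}, this conjecture would follow
if every torsor in $\Sha(A/K)_{\divis}[p^{\infty}]$ had a point over $K^{\perf}$.
If $A$ has $p$-rank zero, then each $A[p^{m}]$ is killed by some $F^{n}$,
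and the kernel in Thm.\ \ref{thm: C} is all of $\Sha(A/K)[p^{\infty}]$.
Removing the assumption would therefore include proving the conjecture for all such $A$.
\end{Rmk}

\begin{thebibliography}{BBM82}

\bibitem[Amb23]{Amb23}
E.~Ambrosi, \emph{Perfect points of abelian varieties}, Compos. Math. \textbf{159} (2023).

\bibitem[AD22]{AD22}
E.~Ambrosi and M.~D'Addezio,
\emph{Maximal tori of monodromy groups of $F$-isocrystals and an application to abelian varieties},
Algebr. Geom. \textbf{9} (2022).

\bibitem[BBM82]{BBM82}
P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II},
Lecture Notes in Math. 930, Springer, 1982.

\bibitem[BM90]{BM90}
P.~Berthelot and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline III},
The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[DAd23]{DAd23}
M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. \textbf{198} (2023).

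\bibitem[dJ98]{dJ98}
A.~J. de~Jong, \emph{Homomorphisms of Barsotti-Tate groups and crystals in positive characteristic},
Invent. Math. \textbf{134} (1998).

\bibitem[Ete02]{Ete02}
J.-Y. \'Etesse,
\emph{Descente \'etale des $F$-isocristaux surconvergents et rationalit\'e des fonctions $L$
de sch\'emas ab\'eliens}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[Gro72]{Gro72}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I),
Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

\bibitem[KT03]{KT03}
K.~Kato and F.~Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p > 0$},
Invent. Math. \textbf{153} (2003).

\bibitem[Kat73]{Kat73}
N.~M. Katz, \emph{$p$-adic properties of modular schemes and modular forms},
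Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Ked04]{Ked04}
K.~S. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals},
Geometric aspects of Dwork theory, de Gruyter, 2004.

\bibitem[Kod63]{Kod63}
K.~Kodaira, \emph{On compact analytic surfaces III}, Ann. of Math. \textbf{78} (1963).

\bibitem[MT04]{MT04}
S.~Matsuda and F.~Trihan, \emph{Image directe sup\'erieure et unipotence},
J. Reine Angew. Math. \textbf{569} (2004).

\bibitem[Mes72]{Mes72}
W.~Messing, \emph{The crystals associated to Barsotti-Tate groups},
Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mil70]{Mil70}
J.~S. Milne, \emph{Elements of order $p$ in the Tate-\v{S}afarevi\v{c} group},
Bull. London Math. Soc. \textbf{2} (1970).

\bibitem[Mil06]{Mil06}
J.~S. Milne, \emph{Arithmetic duality theorems}, second ed., BookSurge, 2006.

\bibitem[P\'al22]{Pal22}
A.~P\'al,
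\emph{The $p$-adic monodromy group of abelian varieties over global function fields of characteristic $p$},
Doc. Math. \textbf{27} (2022).

\bibitem[R\"os20]{Ros20}
D.~R\"ossler,
\emph{On the group of purely inseparable points of an abelian variety defined over a function field
of positive characteristic II}, Algebra Number Theory \textbf{14} (2020).

\bibitem[Suz20]{Suz20}
T.~Suzuki, \emph{Duality for cohomology of curves with coefficients in abelian varieties},
Nagoya Math. J. \textbf{240} (2020). Numbering follows the version of January 2, 2019.

\bibitem[Tat94]{Tat94}
J.~Tate, \emph{Conjectures on algebraic cycles in $l$-adic cohomology},
Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994.

\bibitem[Tri08]{Tri08}
F.~Trihan, \emph{A note on semistable Barsotti-Tate groups}, J. Math. Sci. Univ. Tokyo \textbf{15} (2008).

\bibitem[Tsu98]{Tsu98}
N.~Tsuzuki, \emph{Finite local monodromy of overconvergent unit-root $F$-isocrystals on a curve},
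Amer. J. Math. \textbf{120} (1998).

\bibitem[Tsu23]{Tsu23}
N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. \textbf{231} (2023).

\bibitem[Yua21]{Yua21}
X.~Yuan, \emph{Positivity of Hodge bundles of abelian varieties over function fields},
Compos. Math. \textbf{157} (2021).

\end{thebibliography}

\end{document}
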